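\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title[Iterated lift-duals of rank three Nahm sums]{The Cao--Wang Conjecture and All Iterated Lift-duals of Zagier's Rank Three Nahm Sums}
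\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wang obtained nine sets of rank four Nahm sums as lift-duals of rank three examples. They proved that four of the sets are modular and conjectured the same for the other five, two of which have since been settled. We prove the whole conjecture and give explicit identities for the remaining sums. More generally, we show that every Nahm sum reached from Zagier's rank three list by a finite sequence of lifts and duals is modular. The main tool is a formula, valid in every rank, which writes a lift-dual in terms of theta series and partial Nahm sums of the dual. We also show that a lift-dual can be nonmodular even when the original Nahm sum and its dual are both modular.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Let $\operatorname{Im}\tau>0$ and $q^x=e^{2\pi ix\tau}$. For $n\in\N\cup\{\infty\}$ we write
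\[
(a)_n=(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k),\qquad (a_1,\dots,a_m;q)_n:=(a_1;q)_n\cdots(a_m;q)_n,
\]
and we put $J_m:=(q^m;q^m)_\infty$, $J_{a,m}:=(q^a,q^{m-a},q^m;q^m)_\infty$ and $\eta=\eta(\tau):=q^{1/24}J_1$. A holomorphic function of $\tau$ is called \emph{modular} if it is invariant under a congruence subgroup of $\mathrm{SL}_2(\Z)$ and meromorphic at the cusps.

The Rogers--Ramanujan identities \cite{Rogers}
\[
\sum_{n\ge0}\frac{q^{n^2+\beta n}}{(q)_n}=\frac{J_{2-\beta,5}}{J_1},\qquad \beta=0,1,
\]
show that their left sides become modular after multiplication by $q^{c_\beta}$, where $c_0=-1/60$ and $c_1=11/60$. Nahm \cite{Nahm} asked when the same happens for
\begin{equation}\label{eq-Nahm}
f_T(q):=\sum_{n\in\N^r}\frac{q^{\frac12n^\T An+n^\T B+C}}{(q)_{n_1}\cdots(q)_{n_r}}.
\end{equation}
Here the \emph{triple} $T=(A,B,C)$ consists of a positive definite symmetric rational matrix $A$, a vector $B\in\Q^r$ and a scalar $C\in\Q$. We call $T$ modular if the Nahm sum $f_T$ is modular. Zagier \cite{Zagier} proved that the modular triples of rank one are
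\begin{equation}\label{rank1}
(2,\beta,c_\beta),\quad (\tfrac12,\tfrac\beta2,\tfrac{2\beta-1}{40})\quad(\beta=0,1),\qquad (1,0,-\tfrac1{48}),\quad(1,\pm\tfrac12,\tfrac1{24}).
\end{equation}
He also listed twelve sets of rank three triples, known as Examples 1--12, whose modularity was established by him and by Wang \cite{Wang-rank3}. Examples 1--3 are the parametric families recalled in \eqref{exam123}. The matrices of Examples 4 and 5 are singular. Examples 6--12 are given in Table \ref{tab-Zagier}.

\begin{table}[htbp]
\centering\small
\caption{Zagier's Examples 6--12. Here $\beta,\beta'\in\{0,1\}$.}\label{tab-Zagier}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|>{\raggedright\arraybackslash}m{10.8cm}|}
\hline
Example&$A$&$(B^\T;C)$\\ \hline
6&$\sm{3&2&1\\2&2&1\\1&1&1}$&$(b+\beta,\beta,b;\,c_\beta+\frac{b^2}4-\frac1{48})$ with $b\in\{0,\pm\frac12\}$\\ \hline
7&$\sm{2&1&1\\1&2&0\\1&0&2}$&$(0,b,-b;\frac{b^2}4-\frac1{24})$ with $b\in\Q$, $(-1,-\frac12,-\frac12;\frac1{48})$, $(1,0,1;\frac5{24})$, $(1,1,0;\frac5{24})$, $(\frac12,0,1;\frac7{48})$, $(\frac12,1,0;\frac7{48})$, $(-\frac12,0,0;-\frac1{48})$\\ \hline
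8&$\sm{4&2&1\\2&2&0\\1&0&1}$&$(-1,-1,\frac12;\frac1{12})$, $(0,-\frac12,\frac12;\frac1{48})$, $(1,0,\frac12;\frac1{12})$, $(0,0,\frac12;0)$, $(2,1,\frac12;\frac13)$, $(0,0,0;-\frac1{24})$, $(2,1,1;\frac{11}{24})$\\ \hline
9&$\sm{6&4&2\\4&4&2\\2&2&2}$&$(0,0,0;-\frac1{36})$, $(1,0,0;\frac1{12})$, $(2,1,0;\frac{11}{36})$, $(3,2,1;\frac{23}{36})$\\ \hline
10&$\sm{4&2&2\\2&2&1\\2&1&2}$&$(\beta+\beta',\beta,\beta';c_\beta+c_{\beta'})$, $(\beta,\frac{\beta-1}2,\frac\beta2;\frac12c_\beta)$, $(\beta,\frac\beta2,\frac{\beta-1}2;\frac12c_\beta)$\\ \hline
11&$\sm{4&2&-1\\2&2&-1\\-1&-1&1}$&$(0,0,0;-\frac1{16})$, $(0,0,\frac12;\frac1{24})$, $(1,0,0;\frac5{48})$, $(2,1,-\frac12;\frac38)$, $(2,1,0;\frac7{16})$\\ \hline
12&$\sm{8&4&1\\4&3&0\\1&0&1}$&$(2\beta,\beta-\frac12,\frac12;\,c_\beta+\frac1{24})$\\ \hline
\end{tabular}
\end{table}

Two operations produce new triples from old ones. The first is Zagier's \emph{dual}
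\[
\cD T=(A^\star,B^\star,C^\star):=\Big(A^{-1},\,A^{-1}B,\,\frac12B^\T A^{-1}B-\frac r{24}-C\Big).
\]
This involution often preserves modularity, although Wang \cite{Wang-counter} showed that it does not always do so. The second is the \emph{lift} of Cao and Wang \cite{CW3,CW4}, which we state in any rank. Given $i\ne j$, let $P$ be the $r\times(r+1)$ matrix $(I_r\mid e_i+e_j)$. Let $E$ be the square matrix of size $r+1$ with ones at $(i,j)$ and $(j,i)$ and zeros elsewhere. Then
\[
\cL_{ij}T=(\widetilde A,\widetilde B,C):=(P^\T AP+E,\,P^\T B,\,C).
\]
We apply $\cL_{ij}$ only when $\widetilde A$ is positive definite. The operators $\cL_1,\cL_2,\cL_3$ of \cite{CW4} are our $\cL_{23},\cL_{13},\cL_{12}$. The identity \cite[p.~20]{Andrews1981}
\begin{equation}\label{finite-Durfee}
\frac1{(q)_a(q)_b}=\sum_{k=0}^{\min(a,b)}\frac{q^{(a-k)(b-k)}}{(q)_k(q)_{a-k}(q)_{b-k}}
\end{equation}
shows that a lift leaves $f_T$ unchanged. The \emph{lift-dual} $\cD\cL_{ij}T$, however, has a new Nahm sum.

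In this way Cao and Wang \cite{CW4} found nine sets of rank four Nahm sums and proved that four of them are modular. They conjectured the same for the other five \cite[Conjecture 4.4]{CW4}. These come from Examples 8, 11 and 12 via $\cL_{23}$, and from Example 9 and the CW Example 2 (see \eqref{CW2}) via $\cL_{13}$. Li \cite{Li} and Shi and Wang \cite{SW-tadpole,SW-dual} settled the set coming from Example 8. Shi and Wang \cite[Theorem 1.7]{SW-dual} settled the one coming from Example 9, and Li \cite[Theorem 1.2]{Li} evaluated two of the five sums coming from Example 11. To our knowledge the other nine triples have remained open.

\begin{theorem}\label{thm-conj}
The conjecture of Cao and Wang is true. Thus all nine sets of rank four Nahm sums in \cite{CW4} are modular.
\end{theorem}

The open cases are evaluated in Theorems \ref{thm-11}, \ref{thm-12} and \ref{thm-CW2}. For instance, put
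\[
\psi(n):=\frac{\sin(\pi n/3)}{\sin(\pi/3)}\in\{0,\pm1\}.
\]
Then the first lift-dual of Example 12 satisfies
\begin{align*}
&\sum_{i,j,k,l\ge0}\frac{q^{(2i^2+5j^2+5k^2+5l^2-2ij+2ik-4il-4jk-4jl-2kl+2i-7j+7k+l)/6}}{(q)_i(q)_j(q)_k(q)_l}\\
&\qquad=q^{-7/8}\frac{J_2}{J_1^4}\sum_{\substack{d,u,w\in\Z\\ u\equiv d\ (2),\ w\equiv2u+5\ (10)}}\psi(d+2)\,q^{\frac{d^2}4+\frac{(d+2)^2}6+\frac{u^2}{20}+\frac{w^2}{120}}.
\end{align*}

Our main result is that the two operations can be repeated any number of times, on the whole of Zagier's list. This includes Examples 1--3, whose lift-duals were set aside in \cite{CW4}. Examples 4 and 5 have neither a dual nor a positive definite lift.

\begin{theorem}\label{thm-main}
Every triple obtained from one of Zagier's Examples 1--3 and 6--12 by a finite sequence of lifts and duals is modular. The same holds when direct sums are also allowed, provided that the two triples of Example 7 with $B^\T=(1,0,1)$ and $(1,1,0)$ are not used.
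\end{theorem}

Here $T\oplus T'$ is the triple with block diagonal matrix, concatenated vector and scalar $C+C'$. The case of a single dual in Theorem \ref{thm-main} is due to Milas and Wang \cite{MW} for Example 6 and to Shi and Wang \cite{SW-dual} in general. Lift-duals of the dual of Example 6 were studied in \cite{CW2026}.

Both theorems rest on a general relation between the lift-dual and the dual. We call $An+B\bmod\Z^r$ the \emph{label} of the term indexed by $n$ in \eqref{eq-Nahm}. For $\lambda\in(\Q/\Z)^r$ let $F_T(\lambda)$ be the sum of the terms with label $\lambda$. Only finitely many of these sums are nonzero. They are partial Nahm sums in the sense of Wang and Zeng \cite{WZ}.

\begin{theorem}\label{thm-reduction}
Let $T$ be any triple and let $\delta=(e_i-e_j)^\T A^{-1}(e_i-e_j)$. The matrix of $\cL_{ij}T$ is positive definite if and only if $\delta<2$, and in that case
\begin{equation}\label{eq-reduction}
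f_{\cD\cL_{ij}T}(q)=\frac1\eta\sum_{\lambda\in(\Q/\Z)^r}F_{\cD T}(\lambda)\sum_{x\in\lambda_i-\lambda_j+\Z}q^{x^2/(4-2\delta)}.
\end{equation}
\end{theorem}

Relations of this shape for particular matrices appear in \cite{Li,SW-tadpole,SW-dual}. The closest is \cite[Theorem 1.7]{SW-dual}, which is the case of Example 9. Formula \eqref{eq-reduction} involves the individual partial sums of $\cD T$, and knowing that their total is modular is not enough.

\begin{theorem}\label{thm-counter}
Let $T_7$ be the triple of Example 7 with $B^\T=(1,0,1)$, and let $T=T_7\oplus T_7$. Then $T$ and $\cD T$ are modular, but $q^cf_{\cD\cL_{25}T}(q)$ is not modular for any $c\in\Q$. In particular, the proviso in Theorem \ref{thm-main} cannot be removed.
\end{theorem}

Section \ref{sec-pre} contains the $q$-series tools. In Section \ref{sec-red} we prove a refinement of Theorem \ref{thm-reduction} that can be iterated. Section \ref{sec-Zagier} treats Zagier's examples and proves Theorems \ref{thm-main} and \ref{thm-counter}. Section \ref{sec-CW} treats the CW Example 2 and completes the proof of Theorem \ref{thm-conj}.

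\section{Preliminaries}\label{sec-pre}
From now on $p=q^{1/2}$, $\sigma\in\{\pm1\}$ and $\eps\in\{0,1\}$. We set $1/(q)_n=0$ for $n<0$ and $\qbinom nk=(q)_n/((q)_k(q)_{n-k})$. Explicit vectors are written as rows.

We use the following classical formulas of Euler, Rothe, Jacobi and Lebesgue, and a limiting case of the $q$-Gauss sum (see \cite{Andrews-book,GR}):
\begin{gather}
\sum_{n\ge0}\frac{z^n}{(q)_n}=\frac1{(z)_\infty}\quad(|z|<1),\qquad \sum_{n\ge0}\frac{q^{\binom n2}z^n}{(q)_n}=(-z)_\infty,\label{Euler}\\
\sum_{k=0}^n\qbinom nkq^{\binom k2}z^k=(-z)_n,\label{Rothe}\\
\sum_{n\in\Z}q^{\binom n2}z^n=(-z,-q/z,q;q)_\infty,\label{Jacobi}\\
\sum_{n\ge0}\frac{q^{\binom{n+1}2}(-a)_n}{(q)_n}=(-q)_\infty(-aq;q^2)_\infty,\label{Lebesgue}\\
\sum_{n\ge0}\frac{q^{\binom n2}(-a)_n(c/a)^n}{(q)_n(c)_n}=\frac{(-c/a)_\infty}{(c)_\infty}.\label{Gauss}
\end{gather}
For $n=2N+\eps$, reversing the first $N$ factors gives
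\begin{equation}\label{reverse}
(-up^{1-n})_\infty=u^Np^{-N(N+\eps)}(-p^{1+\eps}/u)_N(-up^{1-\eps})_\infty.
\end{equation}

We also need some entries (S.~$n$) of Slater's list \cite{Slater}. All sums below run over $n\ge0$, and $\rho\in\{0,1\}$. The entries S.~4 and 25 are
\begin{equation}\label{S-4}
\sum\frac{\sigma^nq^{n^2}(-q;q^2)_n}{(q^4;q^4)_n}=(-q;q^2)_\infty\times\begin{cases}(q;q^2)_\infty^2,&\sigma=-1,\\ J_{3,6}/J_2,&\sigma=1.\end{cases}
\end{equation}
The entries S.~29, 28, 48 and 50 are
\begin{align}
\sum\frac{q^{n^2}(-q;q^2)_n}{(q)_{2n}}&=\frac{J_{6,12}}{J_1},&\sum\frac{q^{n^2+n}(-q^2;q^2)_n}{(q)_{2n+1}}&=\frac{J_{3,12}}{J_1},\label{S-28}\\
\sum\frac{q^{n^2+n}(-1;q^2)_n}{(q)_{2n}}&=\frac{J_{5,12}-qJ_{1,12}}{J_1},&\sum\frac{q^{n^2+2n}(-q;q^2)_n}{(q)_{2n+1}}&=\frac{J_{2,12}}{J_1}.\label{S-48}
\end{align}
The entries S.~31--33 and 59--61 are
\begin{align}
\sum\frac{q^{2n^2+2n}(q;q^2)_{n+1}}{(q^2;q^2)_{2n+1}}&=\frac{J_{1,7}}{J_2},&\sum\frac{q^{2n^2+2\rho n}(q;q^2)_n}{(q^2;q^2)_{2n}}&=\frac{J_{3-\rho,7}}{J_2},\label{S-31}\\
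\sum\frac{q^{n^2+n+\rho n}(-q)_n}{(q)_{2n+1}}&=\frac{J_{4-2\rho,14}}{J_1},&\sum\frac{q^{n^2}(-q)_n}{(q)_{2n}}&=\frac{J_{6,14}}{J_1}.\label{S-59}
\end{align}

Modular functions form an algebra that is stable under $\tau\mapsto a\tau+b$ for rational $a>0$ and $b$. Let $Q$ be a rational quadratic polynomial in $k$ variables with positive definite quadratic part, and let $\chi$ be a periodic function on $\Z^k$. By the transformation law of theta series \cite[\S2]{Shimura},
\begin{equation}\label{theta}
\eta^{-k}\sum_{n\in\Z^k}\chi(n)\,q^{Q(n)-\min_{\mathbb R^k}Q}\quad\text{is modular.}
\end{equation}
To keep track of the scalars $C$, we write $g\in\cM_c$ when $q^cg$ is modular. The space $\cM_c$ is stable under rational translations of $\tau$, and $\cM_c\cM_{c'}\subseteq\cM_{c+c'}$. We have
\begin{equation}\label{exponents}
(-q^k;q^k)_\infty\in\cM_{\frac k{24}},\qquad(\pm q^k;q^{2k})_\infty\in\cM_{-\frac k{24}},\qquad \frac{J_{a,m}}{J_k}\in\cM_{\frac{(m-2a)^2}{8m}-\frac k{24}}.
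\end{equation}

\begin{lemma}\label{lem-U}
Let
\[
U_\eps(a,z;q):=(q^{1/4}z^{1/2})^\eps(-aq^{1-\eps};q^2)_\infty\sum_{N\ge0}\frac{q^{N(N+\eps)}z^N(-aq^\eps;q^2)_N}{(q;q)_{2N+\eps}}.
\]
For $\eps=0,1$ and $\alpha\in\Q$ we have
\[
U_\eps(q^\alpha,q^{-\alpha};q)\in\cM_{\alpha^2/4-1/24},\qquad U_\eps(q,1;q)\in\cM_{1/24},\qquad U_\eps(1,q;q)\in\cM_{-1/24}.
\]
\end{lemma}
\begin{proof}
By \eqref{Gauss} in base $q^2$ with $c=q^{1+2\eps}$, followed by \eqref{Jacobi}, the first function equals $J_1^{-1}\sum_{n\equiv\eps\ (2)}q^{n^2/4-\alpha n/2}$. The other two claims follow from \eqref{S-28}, \eqref{S-48} and \eqref{exponents}.
\end{proof}

The next lemma is a symmetric form of \cite[Lemma 2.2]{Li}. We repeat its short proof.

\begin{lemma}\label{lem-Durfee}
For $d\in\Z$ and $c\in\N$ we have
\begin{equation}\label{kernel}
\sum_{a-b=d}\frac{q^{(a+b-c)^2/4}}{(q)_a(q)_b}=\frac1{J_1}\sum_{s+t=c}\qbinom ctq^{(d-s+t)^2/4}.
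\end{equation}
\end{lemma}
\begin{proof}
After division by $q^{(d-c)^2/4}$ the claim reads
\[
\sum_{a-b=d}\frac{q^{b(a-c)}}{(q)_a(q)_b}=\frac1{J_1}\sum_t\qbinom ctq^{t(t+d-c)}.
\]
For $c=0$ this is the Durfee rectangle identity. Both sides satisfy $K_c(d)=K_{c-1}(d-1)+q^dK_{c-1}(d)$. On the left this follows from $1=(1-q^a)+q^a$, and on the right from $\qbinom ct=\qbinom{c-1}t+q^{c-t}\qbinom{c-1}{t-1}$.
\end{proof}

Finally we need the $q$-Hermite polynomials $H_n(z):=\sum_{s+t=n}\qbinom ntz^{s-t}$. Their use for identities of this kind goes back to Rogers \cite{Rogers}; see also \cite{GIS}. Cherednik and Feigin \cite{CF} obtained modular sums by expanding products of theta functions in them, and we follow that idea. Put $\Theta_\sigma(z):=\sum_{d\in\Z}\sigma^dq^{d^2/4}z^d$. Multiplying \eqref{kernel} by $\sigma^{d-c}z^d$ and summing over $d$, we get
\begin{equation}\label{Hermite}
\sum_{n\ge0}\frac{\sigma^{n-c}q^{(n-c)^2/4}}{(q)_n}H_n(z)=\frac{\Theta_\sigma(z)}{J_1}H_c(z).
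\end{equation}
On functions holomorphic in $\mathbb C^\times$ define linear forms $\phi_0,\phi_1$ and an operator $\Delta$ by
\[
\phi_\eps(z^d):=\psi(d+2-\eps)\,q^{d(d+1+\eps)/6},\qquad(\Delta G)(z):=\frac{zG(z/p)-z^{-1}G(pz)}{z-z^{-1}}.
\]
We apply $\Delta$ only to \emph{symmetric} $G$, meaning that $G(1/z)=G(z)$. All our series in $z$ converge locally uniformly on $\mathbb C^\times$, so these maps may be applied term by term.

\begin{lemma}\label{lem-phi}
If $G$ is symmetric, then $\phi_0(z^{-1}G)=\phi_0(G)$ and $\phi_1(z^{-1}G)=0$. Moreover,
\[
\Delta H_n=q^{-n/2}H_n,\qquad\phi_\eps(H_n)=q^{\eps n/2}.
\]
\end{lemma}
The last formula restates classical Bailey pairs from Slater's group A \cite{Slater1951}.
\begin{proof}
The first two claims hold because $\phi_0(z^{-1-d})=\phi_0(z^d)$ and $\phi_1(z^{d-1})$ is odd in $d$. The $q$-Pascal rule gives
\begin{equation}\label{H-rec}
H_{n+1}(z)=z^{-1}H_n(z)+p^nzH_n(z/p).
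\end{equation}
Subtracting the same relation at $1/z$ yields the formula for $\Delta H_n$. Since $p^{-d}\phi_0(z^{d+1})=-\psi(d)q^{(d^2+2)/6}$ is odd in $d$, \eqref{H-rec} gives $\phi_0(H_{n+1})=\phi_0(H_n)$. Hence $\phi_0(H_n)=1$. Since $p^{-d}\phi_1(z^{d+1})=p\,\phi_0(z^d)$, it also gives $\phi_1(H_{n+1})=p^{n+1}$. Clearly $\phi_1(H_0)=1$.
\end{proof}

\section{A reduction formula for the lift-dual}\label{sec-red}
Permuting the summation indices only permutes the coordinates of the labels. We may therefore take $\cL=\cL_{12}$. Put $v=e_1-e_2$ and $\delta=v^\T A^{-1}v$. For $\mu\in\mathbb R^{r+1}$ and $\nu=P\mu$ we have
\begin{equation}\label{form}
\mu^\T\widetilde A\mu=\nu^\T A\nu+2\mu_1\mu_2=\nu^\T A\nu-\tfrac12(v^\T\nu)^2+\tfrac12(\mu_1+\mu_2)^2.
\end{equation}
The pair $(\nu,\mu_1+\mu_2)$ is a system of coordinates on $\mathbb R^{r+1}$, and the maximum of $(v^\T\nu)^2/\nu^\T A\nu$ is $\delta$. So $\widetilde A$ is positive definite exactly when $\delta<2$, which we now assume.

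For $\lambda\in\Q^r$ and $x\in\Q$ set
\begin{equation}\label{Phi}
t=\frac x{2-\delta},\qquad\nu=\lambda+tA^{-1}v,\qquad\Phi(\lambda,x)=(t,-t,\nu_3,\dots,\nu_r,\nu_1-t)\bmod\Z^{r+1}.
\end{equation}
Then $\Phi$ depends on $\lambda$ only modulo $\Z^r$, and $\Phi(-\lambda,-x)=-\Phi(\lambda,x)$. Theorem \ref{thm-reduction} follows from the next result by summing over $\mu$.

\begin{theorem}\label{thm-refined}
For every $\mu\in(\Q/\Z)^{r+1}$ we have
\[
F_{\cD\cL T}(\mu)=\sum_{\lambda\in(\Q/\Z)^r}\theta(\mu,\lambda)F_{\cD T}(\lambda),\qquad\theta(\mu,\lambda):=\frac1\eta\sum_{\substack{x\in\lambda_1-\lambda_2+\Z\\ \Phi(\lambda,x)=\mu}}q^{x^2/(4-2\delta)}.
\]
\end{theorem}
\begin{proof}
By the definition of $\cD$, the term of $f_{\cD T}$ indexed by $m$ is
\begin{equation}\label{dual-term}
\frac{q^{\frac12\lambda^\T A\lambda-\frac r{24}-C}}{(q)_{m_1}\cdots(q)_{m_r}},\qquad\lambda=A^{-1}(m+B),
\end{equation}
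and its label is the class of $\lambda$. The same description applies to $\cD\cL T$, with index $\widetilde m=(a,b,m_3,\dots,m_r,c)$ and $\mu=\widetilde A^{-1}(\widetilde m+\widetilde B)$.

Choose any splitting $c=m_1+m_2$ in $\N$. Put
\[
\lambda=A^{-1}(m+B),\qquad n=a-b-m_1+m_2,\qquad x=n+v^\T\lambda,
\]
and define $t$ and $\nu$ by \eqref{Phi}. Then $v^\T\nu=x-n+t\delta=2t-n$. We claim that
\begin{equation}\label{mu}
\mu=(b-m_2+t,\ a-m_1-t,\ \nu_3,\dots,\nu_r,\ \nu_1-b+m_2-t).
\end{equation}
Indeed, $P$ maps the right side to $\nu$. So $\widetilde A$ maps it to
\[
P^\T(m+B+tv)+(a-m_1-t,\ b-m_2+t,\ 0,\dots,0)=\widetilde m+\widetilde B.
\]
By \eqref{mu}, the label of $\widetilde m$ is $\Phi(\lambda,x)$. Since $\nu^\T A\nu=\lambda^\T A\lambda+2t(x-n)+t^2\delta$, we also get from \eqref{form} that
\begin{equation}\label{form2}
\frac12\mu^\T\widetilde A\mu-\frac{(a+b-c)^2}4=\frac12\lambda^\T A\lambda+\frac{x^2}{4-2\delta}-\frac{n^2}4.
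\end{equation}

Now fix $d=a-b$, $c$ and $m_3,\dots,m_r$. The left side of \eqref{form2} does not involve the splitting, and the right side involves $a,b$ only through $d$. Hence their common value is constant, and for the same reason so is the label. Summing over $a-b=d$ with Lemma \ref{lem-Durfee}, we see that these terms of $f_{\cD\cL T}$ add up to
\[
\frac1\eta\sum_{m_1+m_2=c}\frac{q^{\frac12\lambda^\T A\lambda-\frac r{24}-C}}{(q)_{m_1}\cdots(q)_{m_r}}\,q^{x^2/(4-2\delta)}.
\]
For fixed $m$, the number $x$ runs through $\lambda_1-\lambda_2+\Z$ as $d$ runs through $\Z$. Collecting the terms with a given label finishes the proof.
\end{proof}

Let $\cG$ be the class of triples $T$ such that $F_T(\lambda)$ and $F_{\cD T}(\lambda)$ are modular for all $\lambda$. Let $\cG^+\supseteq\cG$ be the class of $T$ such that $F_T(\lambda)+F_T(-\lambda)$ and $F_{\cD T}(\lambda)+F_{\cD T}(-\lambda)$ are modular for all $\lambda$. Every triple in $\cG^+$ is modular.

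\begin{corollary}\label{cor-closed}
The classes $\cG$ and $\cG^+$ are closed under lifts and duals. The class $\cG$ is also closed under direct sums.
\end{corollary}
\begin{proof}
Closure under the involution $\cD$ is part of the definition. The label of an index $n$ of $\cL T$ is $P^\T(APn+B)$, and $P^\T$ is injective on $(\Q/\Z)^r$. So \eqref{finite-Durfee} gives
\begin{equation}\label{lift-partial}
F_{\cL T}(P^\T\lambda)=F_T(\lambda),
\end{equation}
and the other partial sums of $\cL T$ vanish. In Theorem \ref{thm-refined} the condition on $x$ is periodic, so $\theta(\mu,\lambda)$ is modular by \eqref{theta}. Thus $\cG$ is closed under lifts. The same is true of $\cG^+$ because $\theta(-\mu,-\lambda)=\theta(\mu,\lambda)$. Finally, $\cD$ commutes with direct sums, and $F_{T\oplus T'}(\lambda,\lambda')=F_T(\lambda)F_{T'}(\lambda')$.
\end{proof}

\section{Lift-duals of Zagier's rank three examples}\label{sec-Zagier}
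We show that all the triples in Examples 1--3 and 6--12 lie in $\cG$, except for two triples of Example 7, which lie in $\cG^+$. If $A$ is integral, then $f_T$ is the only nonzero partial sum of $T$. For the triples in Table \ref{tab-Zagier} it is modular by \cite{Wang-rank3}, so only the partial sums of $\cD T$ need attention. Their totals, and the parity parts in the case of Example 9, were evaluated in \cite{SW-dual}. For Examples 7, 8 and 10 we reduce to single sums, as is done in \cite{CW4,Li,SW-dual}.

\subsection{Zagier's Example 9 and the rank one triples}\label{sec-9}
For $r\ge1$ and $0\le j\le r$ let $T_{r,j}$ be the rank $r$ triple with
\[
A_{ab}=2\min(a,b),\qquad B_a=\max(a-j,0),\qquad C=\frac{(2r+1-2j)^2}{8(2r+3)}-\frac1{24}.
\]
The Andrews--Gordon identities \cite{Andrews1974} state that $f_{T_{r,j}}=q^CJ_{j+1,2r+3}/J_1$, which is modular. Example 9 is the case $r=3$ with the indices reversed. With $m_0=0$, the exponent of $q$ in the dual sum is
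\[
\frac14\sum_{a=1}^r(m_a-m_{a-1})^2+\frac{m_r-m_j}2+C^\star,\qquad C^\star=\frac j4+\frac16-\frac r{24}-\frac{(j+1)^2}{4r+6}.
\]

\begin{lemma}\label{lem-AG}
Multiply the term of $f_{\cD T_{r,j}}$ indexed by $m$ by $\prod_a\sigma_a^{m_a-m_{a-1}}$, where $\sigma_a=\pm1$. The resulting series equals
\begin{equation}\label{AG-dual}
\sigma_1\cdots\sigma_j\frac{q^{-\frac{(j+1)^2}{4r+6}}}{\eta^r}\sum_{d\in\Z^r}\sigma_1^{d_1}\cdots\sigma_r^{d_r}\,\psi(s)\,q^{\frac14(d_1^2+\cdots+d_r^2)+\frac16s^2},
\end{equation}
where $s=d_1+\cdots+d_r+j+1$. Consequently $T_{r,j}\in\cG$.
\end{lemma}
\begin{proof}
Starting from $H_0=1$ and using \eqref{Hermite} $j$ times, we have
\[
\sum_{m_1,\dots,m_j\ge0}H_{m_j}(z)\prod_{a=1}^j\frac{\sigma_a^{m_a-m_{a-1}}q^{(m_a-m_{a-1})^2/4}}{(q)_{m_a}}=\prod_{a=1}^j\frac{\Theta_{\sigma_a}(z)}{J_1}.
\]
Apply $\Delta$. On the left this inserts $q^{-m_j/2}$. Since $\Theta_\sigma(p^{\mp1}z)=\sigma q^{-1/4}z^{\pm1}\Theta_\sigma(z)$, the right side is multiplied by $\sigma_1\cdots\sigma_jq^{-j/4}\chi_j$, where $\chi_j=(z^{j+1}-z^{-j-1})/(z-z^{-1})$. Next multiply by $\Theta_{\sigma_a}/J_1$ for $a=j+1,\dots,r$, expand the left side by \eqref{Hermite}, and apply $\phi_1$. By Lemma \ref{lem-phi}, the series in question equals
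\[
\sigma_1\cdots\sigma_j\,q^{C^\star-j/4}J_1^{-r}\,\phi_1(\chi_j\Theta_{\sigma_1}\cdots\Theta_{\sigma_r}).
\]
As $\chi_j=z^j+z^{-1}\chi_{j-1}$, the same lemma allows us to replace $\chi_j$ by $z^j$. This gives \eqref{AG-dual}. The exponent in the sum has real minimum $(j+1)^2/(4r+6)$, so \eqref{AG-dual} is modular by \eqref{theta}. The label of $m$ depends only on $m\bmod2$. Hence every partial sum of $\cD T_{r,j}$ is a linear combination of these series.
\end{proof}

The case $r=1$ covers the first four triples in \eqref{rank1}. The other three are self-dual with $A=1$. Thus all seven lie in $\cG$.

\subsection{Zagier's Examples 1--3}
Let $(a,b,c)$ be one of the triples \eqref{rank1}. In these examples the exponent of $q$ in the term indexed by $(i,j,k)$ is
\begin{equation}\label{exam123}
\frac a2i^2+bi+c+jk+\frac\alpha2x^2-\frac1{24},\qquad x=hi+j-k+\nu.
\end{equation}
We allow any $h\in\Z+a\Z$ and any $\alpha,\nu\in\Q$ for which $A$ is positive definite. In particular $\alpha>0$.

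The label is $(ai+b+h\alpha x,\,\alpha x,\,-\alpha x)$. If the class of $ai+b$ modulo $1$ is fixed, then so is that of $hi$, and $x$ runs through a fixed coset of $\Z$. Sum over $j,k$ with $j-k$ fixed, using \eqref{kernel} with $c=0$. Each $F_T(\lambda)$ then becomes a finite sum of products of a partial sum of $(a,b,c)$ with a unary series \eqref{theta}. It is therefore modular.

We have $A=A_0+\alpha ww^\T$ with $A_0=(a)\oplus\sm{0&1\\1&0}$ and $w=(h,1,-1)$. Hence
\[
A^{-1}=A_0^{-1}+\alpha^\star w^\star w^{\star\T},\qquad w^\star=(-h/a,1,-1),\qquad\alpha^\star=\frac{-\alpha}{1+\alpha(h^2/a-2)}.
\]
Inserting this and $B=(b,0,0)+\alpha\nu w$ in \eqref{dual-term} shows that $\cD T$ is again of the form \eqref{exam123}. Its rank one triple is $\cD(a,b,c)$, and $(\alpha,h,\nu)$ is replaced by $(\alpha^\star,-h/a,\nu-hb/a)$. Since $-h/a\in\Z+a^{-1}\Z$, we conclude that $T\in\cG$.

\begin{rem}
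By \eqref{form2} with $B=0$ and $\widetilde m=e_1-e_2$, a lift at a pair of indices lowers the value of $1/\delta$ for that pair by $1/2$. For $h=0$ the pair $(2,3)$ has $1/\delta=\alpha-1/2$. So the ranks that occur in Theorem \ref{thm-main} are unbounded, even without direct sums.
\end{rem}

\subsection{Zagier's Example 7}\label{sec-7}
Up to interchanging the last two indices there are five cases.

(1) For $B=(0,b,-b)$, $(-1,-\frac12,-\frac12)$ and $(1,0,1)$, the triple is a permutation of the lift of $T'=\big(\sm{2&-1\\-1&2},(B_2,B_3),C\big)$. By Corollary \ref{cor-closed} it suffices to examine $\cD T'$. Its quadratic form in the indices $(j,k)$ is $jk+d^2/3$ with $d=j-k$, and its label is $(-d/3,d/3)$ plus its vector part. Its vector and scalar parts are
\[
(\tfrac b3,-\tfrac b3;\tfrac{b^2}{12}-\tfrac1{24}),\qquad(-\tfrac12,-\tfrac12;\tfrac7{48}),\qquad(\tfrac13,\tfrac23;\tfrac1{24}).
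\]
Let $S(d)$ be the sum of the terms with $j-k=d$. In the first two cases, \eqref{kernel} with $c=0$ and $c=1$ gives
\[
S(d)=\frac{q^{(d+b/2)^2/3}}\eta\qquad\text{and}\qquad S(d)=\frac{q^{(d+3/4)^2/3}+q^{(d-3/4)^2/3}}\eta,
\]
respectively. So $T'\in\cG$. In the third case, $d\mapsto-1-d$ negates the label. Shifting $j$ by one in $S(d)$ and interchanging $j,k$ in $S(-1-d)$, we find
\[
S(d)+S(-1-d)=q^{\frac{d^2+d}3+\frac1{24}}\sum_{j-k=d+1}\frac{q^{jk}\big((1-q^j)+q^j\big)}{(q)_j(q)_k}=\frac{q^{(d+1/2)^2/3}}\eta.
\]
So $T'\in\cG^+$.

(2) For the other two cases let $(i,j,k)$ be the index of $\cD T$. Put $n=j+k$ and $y=n+2i+2j$. The label is $B^\star+y(\frac12,\frac14,-\frac14)$. The numerator of the term is
\[
q^{C^\star+\frac38n^2+\frac12i(i-n)+\frac12j(j-n)}u^iw^js^n,\qquad(u,w,s)=(q^{B_1^\star},q^{B_2^\star-B_3^\star},q^{B_3^\star}).
\]
Whenever the labels correspond to the classes of an integer $y$ modulo $4$, as here, we write $G_\eps^\sigma$ for the sum of the terms with $y\equiv\eps\pmod2$, each multiplied by $\sigma^{\lfloor y/2\rfloor}q^{-C^\star}$. The partial sums are then $\frac12q^{C^\star}(G_\eps^+\pm G_\eps^-)$, and we must show that $G_\eps^\sigma\in\cM_{C^\star}$.

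Sum over $i$ and $j$ by \eqref{Euler} and \eqref{Rothe}, and reverse factors as in \eqref{reverse}. This gives
\begin{equation}\label{G7}
\begin{split}
G_\eps^\sigma={}&(q^{3/8}s)^\eps(-\sigma up^{1-\eps})_\infty\sum_{N\ge0}\frac{p^{N(N+\eps)}(\sigma uws^2)^N}{(q)_{2N+\eps}}\\
&\times(-\sigma p^{1+\eps}/u)_N(-\sigma p^{1+\eps}/w)_N(-\sigma wp^{1-\eps})_{N+\eps}.
\end{split}
\end{equation}
For $B=(\frac12,0,1)$ we have $(u,w,s)=(1,p^{-1},p)$ and $C^\star=-1/48$. Using $(q)_n=(p,-p;p)_n$, we obtain
\[
G_\eps^+=U_\eps(1,p;p),\qquad G_0^-=(p;p^2)_\infty,\qquad G_1^-=0.
\]
For $B=(-\frac12,0,0)$ we have $(u,w,s)=(p^{-1},1,p^{1/2})$ and $C^\star=1/48$. We obtain $G_\eps^+=2U_\eps(p,1;p)$ and $G_\eps^-=0$. By Lemma \ref{lem-U} in base $p$ and \eqref{exponents}, both triples lie in $\cG$.

\subsection{Zagier's Examples 6 and 10}
Up to a permutation, Example 6 consists of the lifts of the direct sums of two triples \eqref{rank1} with matrices $1$ and $2$. The triples of Example 10 with $B=(\beta+\beta',\beta,\beta')$ arise in the same way from the matrices $2$ and $2$. All of these lie in $\cG$ by Corollary \ref{cor-closed}.

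By symmetry, only $B=(\beta,\frac{\beta-1}2,\frac\beta2)$ in Example 10 is left. Here $B^\star=(\frac{\beta+1}4,-\frac12,0)$ and $C^\star=\frac1{48}+\frac{2\beta-1}{80}$. In the indices $(n,i,j)$ the dual quadratic form is $\frac38n^2+\frac12i(i-n)+\frac12j(j-n)$. The label is $B^\star+y(-\frac14,\frac12,\frac12)$ with $y=n+2i+2j$. The sums over $i$ and $j$ in $G_\eps^\sigma$ produce the factor $(-\sigma p^{-n};p)_\infty$. Hence $G_\eps^-=0$ and
\[
G_\eps^+=(-1;p)_\infty\sum_{n\equiv\eps\ (2)}\frac{p^{n^2/4+\beta n/2}}{(p;p)_n}.
\]
The last sum lies in $\cM_{(2\beta-1)/80}$ by Section \ref{sec-9}. So $G_\eps^+\in\cM_{C^\star}$ and $T\in\cG$.

\subsection{Zagier's Example 8}
The dual quadratic form is $\frac12(i-j-k)^2+\frac14j^2+\frac12k^2$, and the label depends only on $j\bmod2$. Let $q^{C^\star}S_\eps$ be the part with $j\equiv\eps$. Put $a=q^{1/2-B_1^\star}$ and $z=q^{2B_1^\star+2B_2^\star}$. Summing over $i$ by \eqref{Euler} and \eqref{reverse}, we have
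\begin{equation}\label{S8}
S_\eps=(-q/a)_\infty\sum_{j\equiv\eps\ (2)}\frac{q^{j^2/4}z^{j/2}}{(q)_j}\sum_{k\ge0}\frac{q^{k^2/2+(B_1^\star+B_3^\star)k}(-a)_{j+k}}{(q)_k}.
\end{equation}

(1) The first five triples in Table \ref{tab-Zagier} have the following data:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
B^\star&(-\frac12,0,1)&(0,-\frac14,\frac12)&(\frac12,-\frac12,0)&(-\frac12,\frac12,1)&(\frac12,0,0)\\
C^\star&7/24&1/24&1/24&1/8&1/24\\
(a,z)&(q,q^{-1})&(p,p^{-1})&(1,1)&(q,1)&(1,q)
\end{array}
\]
In each case $B_1^\star+B_3^\star=1/2$. By \eqref{Lebesgue} the inner sum is $(-a)_j(-q)_\infty(-aq^{j+1};q^2)_\infty$, and therefore
\[
S_\eps=(-q)_\infty(-q/a)_\infty\,U_\eps(a,z;q).
\]
Lemma \ref{lem-U} and \eqref{exponents} give $S_\eps\in\cM_{C^\star}$.

(2) The last two triples have $B^\star=(0,\rho/2,\rho)$ and $C^\star=\rho/4-1/12$, where $\rho=0,1$. Put $t=q^{1/4}$. The substitution $\tau\mapsto\tau+1$ turns \eqref{S8} into a root of unity times
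\[
(p;p^2)_\infty\sum_{j\equiv\eps\ (2)}\ \sum_{k\ge0}\frac{t^{j^2+2\rho j}(-1)^kp^{k^2+2\rho k}(p;p^2)_{j+k}}{(q)_j(q)_k}.
\]
Write $(p;p^2)_{j+k}=(p;p^2)_\infty\sum_{l\ge0}p^{l(1+2j+2k)}/(q)_l$, sum over $k$ by \eqref{Euler}, and set $n=2l+\rho$. The result is
\[
t^{-\rho}(p;p^2)_\infty^3\sum_{j\equiv\eps,\ n\equiv\rho\ (2)}\frac{t^{j^2+n(1+2j)}}{(t^4;t^4)_j(t^2;t^2)_n}.
\]
We detect the two parities by signs $\sigma^j\sigma'^n$ and sum over $n$. The double sum becomes a linear combination of the four series
\[
\frac1{(\sigma't;t^2)_\infty}\sum_{j\ge0}\frac{\sigma^jt^{j^2}(\sigma't;t^2)_j}{(t^4;t^4)_j},\qquad\sigma,\sigma'=\pm1.
\]
For $\sigma'=-1$ they lie in $\cM_{-1/48}$ by \eqref{S-4}. The substitution $\tau\mapsto\tau+2$ changes both signs, so all four do. Since $t^{-\rho}(p;p^2)_\infty^3\in\cM_{\rho/4-1/16}$, we get $S_\eps\in\cM_{C^\star}$. Thus Example 8 lies in $\cG$.

\subsection{Zagier's Example 11}
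The duals of the five triples, in the order of Table \ref{tab-Zagier}, are listed below together with three auxiliary parameters:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
B^\star&(0,0,0)&(0,\frac12,1)&(\frac12,-\frac12,0)&(\frac12,0,0)&(\frac12,\frac12,1)\\
C^\star&-1/16&1/12&1/48&0&3/16\\
(\eps,\rho,\kappa)&(0,0,1)&(0,1,\frac12)&(1,-1,1)&(1,0,1)&(1,1,1)
\end{array}
\]
Put
\[
Q(d,e):=\frac{d^2}4+\frac{(2e+\rho)^2}8+\frac{(2d+2e+1+\eps)^2}{24}-\frac{(1+\eps-\rho)^2}{48}.
\]
The minimum of $Q$ on $\mathbb R^2$ is $0$. The next theorem evaluates the sums in \cite[Table 5]{CW4}.

\begin{theorem}\label{thm-11}
Each triple $T$ of Example 11 lies in $\cG$, and
\[
f_{\cD\cL_{23}T}(q)=\frac\kappa{\eta^3}\sum_{\substack{d,e,g\in\Z\\ g\equiv d+\rho\ (2)}}\psi(d+e+2-\eps)\,q^{Q(d,e)+g^2/4}.
\]
\end{theorem}
\begin{proof}
The dual quadratic form is $\frac14(i-j)^2+\frac12j^2+jk+k^2$. The label depends only on $i-j\bmod2$, and $B_1^\star=\eps/2$. By \eqref{Hermite} and Lemma \ref{lem-phi}, inserting $\sigma^{i-j}$ in $f_{\cD T}$ gives $q^{C^\star}\phi_\eps(\Theta_\sigma V)/J_1$, where
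\[
V(z):=\sum_{j,k\ge0}\frac{q^{j^2/2+jk+k^2+B_2^\star j+B_3^\star k}}{(q)_j(q)_k}H_j(z).
\]
Expanding two products by \eqref{Euler} and applying \eqref{finite-Durfee}, we have
\[
(-apz,-ap/z;q)_\infty=\sum_{j,k\ge0}\frac{q^{j^2/2+jk+k^2}a^{j+2k}}{(q)_j(q)_k}H_j(z).
\]
Let $V_0=(-pz,-p/z;q)_\infty$ and $V_1=(-qz,-q/z;q)_\infty$. In the five cases, $V$ equals
\[
V_0,\qquad V_1,\qquad\Delta V_0=(z+1+z^{-1})V_1,\qquad V_0,\qquad V_1.
\]
By the first part of Lemma \ref{lem-phi}, the value $\phi_\eps(\Theta_\sigma V)$ does not change if we replace these by
\[
V_0,\qquad\tfrac12(1+z^{-1})V_1,\qquad(1+z)V_1,\qquad V_0,\qquad(1+z^{-1})V_1.
\]
By \eqref{Jacobi}, each of the latter is $\kappa J_1^{-1}\sum_{e\in\Z}q^{e(e+\rho)/2}z^e$. In all five cases $C^\star=Q(0,0)-1/12$. It follows that the part of $f_{\cD T}$ in which $i-j$ has a given parity is
\[
\frac\kappa{\eta^2}\sum_{d,e}\psi(d+e+2-\eps)\,q^{Q(d,e)},
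\]
where $d$ is restricted to the same parity. This is modular by \eqref{theta}. Its label satisfies $\lambda_2-\lambda_3\equiv(d+\rho)/2\pmod1$, and $\delta=3/2$. Now \eqref{eq-reduction} with $x=g/2$ gives the identity.
\end{proof}

\subsection{Zagier's Example 12}
Here we need a counterpart of Lemma \ref{lem-Durfee} with three summation indices.

\begin{lemma}\label{lem-12}
For every $N\in\Z$ we have
\begin{equation}\label{eq-lem12}
\sum_{2a-b-2c=N}\frac{q^{\binom b2+\binom{c+1}2-\binom{a-c}2}}{(q)_a(q)_b(q)_c}=\frac{(-q)_\infty}{(q)_\infty}\sum_{m\ge0}\frac{q^{m(3m+1)/2-mN}}{(q)_m}.
\end{equation}
\end{lemma}
\begin{proof}
The exponent on the left equals $\frac16(a-2b-c+\frac12)^2+\binom{c+1}2-\frac16(N-\frac12)^2$. So both sides are holomorphic for $0<|q|<1$, and we may assume $0<q<1$. Write the claim as $L(N)=KR(N)$ with $K=(-q)_\infty/(q)_\infty$. Then $L(N)=\sum_{u\in\Z}g(u)e(2u-N)$, where
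\[
e(b)=\frac{q^{\binom b2}}{(q)_b},\qquad g(u)=q^{-\binom u2}\sum_{c\ge0}\frac{q^{\binom{c+1}2}}{(q)_c(q)_{c+u}}=\sum_{a\ge0}\frac{q^{\binom{a+1}2-au}}{(q)_a(q)_{a-u}}.
\]
By \eqref{Euler}, $\sum_uq^{\binom u2}g(u)x^u=(-q/x)_\infty/(x)_\infty$ for $0<|x|<1$. Replacing $x$ by $qx$ multiplies this function by $x^{-1}-x$. Hence $g(u+1)-g(u)=q^{1-2u}g(u-1)$. Together with $q^{-b}e(b)=e(b)+q^{-1}e(b-1)$, this gives
\begin{equation}\label{rec12}
L(N+2)-L(N)=q^{-N}L(N-1)+q^{1-N}L(N-2).
\end{equation}
Shifting $m$ gives $R(N)-R(N-1)=q^{2-N}R(N-3)$. Adding two consecutive instances shows that $R$ also satisfies \eqref{rec12}.

Now let $N\to-\infty$. Clearly $R(N)\to1$. The two formulas for $g$ show that $g(u)\le K$ for $u\le0$, that $g(u)\le Kq^{-u^2/2}$ for $u>0$, and that $g(u)\to1/(q)_\infty$ as $u\to-\infty$. For $N\le0$ and $b=2u-N$ we therefore have $g(u)\le Kq^{-b^2/8}$. By \eqref{Euler}, the sum of $e(b)$ over either parity class is $(-q)_\infty$. So $L(N)\to K$ by dominated convergence.

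The difference $D=L-KR$ thus satisfies \eqref{rec12} and tends to $0$ at $-\infty$. Let $M=\sup_{N\le N_0+2}|D(N)|$. Telescoping \eqref{rec12} gives $M\le q^{-N_0}M/(1-q)$. Hence $M=0$ when $N_0$ is sufficiently negative, and then $D=0$ everywhere by \eqref{rec12}.
\end{proof}

We can now evaluate the sums in \cite[Table 6]{CW4}.

\begin{theorem}\label{thm-12}
For $\beta=0,1$, the triple $T$ of Example 12 lies in $\cG$. With $s=2-\beta$ we have
\[
f_{\cD\cL_{23}T}(q)=q^{-s^2/10}\frac{\eta(2\tau)}{\eta(\tau)^4}\sum_{\substack{d,u,w\in\Z\\ u\equiv d\ (2),\ w\equiv2u+5\ (10)}}\psi(d+s)\,q^{\frac{d^2}4+\frac{(d+s)^2}6+\frac{u^2}{20}+\frac{w^2}{120}}.
\]
\end{theorem}
\begin{proof}
We have
\[
A^{-1}=\frac15\begin{pmatrix}3&-4&-3\\-4&7&4\\-3&4&8\end{pmatrix},\qquad B^\star=\frac15\Big(2\beta+\frac12,\,-\beta-\frac32,\,2-2\beta\Big).
\]
Let $(a,b,c)$ be the index of $\cD T$ and put $N=2a-b-2c$. The label is $B^\star+\frac N5(-1,-2,1)$, and the exponent in \eqref{dual-term} is
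\[
\binom b2+\binom{c+1}2-\binom{a-c}2+W-C,\qquad W=\frac{(N-\frac12)^2}6+\frac{(N-\frac12+3\beta)^2}{30}.
\]
Apply Lemma \ref{lem-12} and use
\[
\frac{m(3m+1)}2-mN+W=\frac{(m+\beta)^2}4+\frac{u^2}{20},\qquad u=2N-1+\beta-5m.
\]
For fixed $m$, the number $u$ runs through the integers congruent to $m+\beta+1$ modulo $2$. So the partial sum of $\cD T$ with $N\equiv N_0\pmod5$ is
\begin{equation}\label{partial12}
\frac{\eta(2\tau)}{\eta(\tau)^2}\sum_{m\ge0}\frac{q^{(m+\beta)^2/4-1/24-c_\beta}}{(q)_m}\sum_{\substack{u\equiv m+\beta+1\ (2)\\ u\equiv2N_0-1+\beta\ (5)}}q^{u^2/20}.
\end{equation}
The inner sum depends on $m$ only through its parity. The even and odd parts of the sum over $m$ are the partial sums of $\cD(2,\beta,c_\beta)$. Hence \eqref{partial12} is modular and $T\in\cG$.

The label of \eqref{partial12} satisfies $\lambda_2-\lambda_3\equiv u/5+1/2\pmod1$, and $\delta=7/5$. Insert \eqref{partial12} in \eqref{eq-reduction} with $x=w/10$. Evaluating the sums over $m$ by \eqref{AG-dual} with $r=1$ and $j=1-\beta$ gives the identity.
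\end{proof}

\subsection{Proofs of Theorems \ref{thm-main} and \ref{thm-counter}}
\begin{proof}[Proof of Theorem \ref{thm-main}]
We have shown that all the starting triples lie in $\cG^+$, and that all but the two excluded ones lie in $\cG$. Both assertions now follow from Corollary \ref{cor-closed}.
\end{proof}

By Lemma \ref{lem-AG}, the Andrews--Gordon triples $T_{r,j}$ of every rank may be added to the starting triples.

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Since $T_7\in\cG^+$, both $f_T=f_{T_7}^2$ and $f_{\cD T}=f_{\cD T_7}^2$ are modular. The dual of $T_7$ has $B^\star=(\frac12,-\frac14,\frac14)$ and $C^\star=1/24$. In the notation of Section \ref{sec-7}, its labels are $k(\frac12,\frac14,-\frac14)$ with $k=y-1\in\Z/4\Z$. Denote the corresponding partial sums by $F_k$.

Take $(u,w,s)=(p,p^{-1},p^{1/2})$, $\eps=0$ and $\sigma=-1$ in \eqref{G7}. Only the term $N=0$ survives, so $G_0^-=(q)_\infty$. This says that $F_{-1}-F_1=\eta$. Therefore $F_k=E_k-\frac12\chi(k)\eta$, where $E_k=\frac12(F_k+F_{-k})$ is modular and $\chi$ is the odd character modulo $4$.

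For the pair $(2,5)$ we have $\delta=\frac34+\frac34<2$. Put $\vartheta_k=\sum_{x\in k/4+\Z}q^{x^2}$. Then \eqref{eq-reduction} gives
\[
f_{\cD\cL_{25}T}=\frac1\eta\sum_{k,l}\vartheta_{k-l}F_kF_l=\frac1\eta\sum_{k,l}\vartheta_{k-l}E_kE_l+\frac\eta2\sum_{n\in\Z}(-1)^nq^{n^2/4}=:f_0+f_1,
\]
because the mixed terms cancel under $(k,l)\mapsto(-k,-l)$. Here $f_0$ is modular and $f_1$ is a nonzero modular form of weight one. This is the same kind of obstruction as in \cite{Wang-counter}.

Suppose that $q^c(f_0+f_1)$ is modular, and fix $\tau$ with $f_1(\tau)\ne0$. For all multiples $n$ of a suitable positive integer, its value at $\tau/(n\tau+1)$ equals its value at $\tau$. But that value also equals
\[
e^{2\pi ic\tau/(n\tau+1)}\big(f_0(\tau)+(n\tau+1)f_1(\tau)\big),
\]
which is unbounded as $n\to\infty$. This is a contradiction.
\end{proof}

\section{Lift-dual of the CW Example 2}\label{sec-CW}
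This example from \cite{CW3,CW4} consists of four triples $T^{(1)},\dots,T^{(4)}$, with
\begin{equation}\label{CW2}
A=\begin{pmatrix}2&-1&-1\\-1&2&0\\-1&0&2\end{pmatrix},\qquad
\begin{aligned}(B;C)={}&(-1,1,0;\tfrac3{14}),\ (0,0,0;-\tfrac1{14}),\\&(-1,1,1;\tfrac5{14}),\ (-1,0,1;\tfrac3{14}).\end{aligned}
\end{equation}
Their lift-duals via $\cL_{13}$ form \cite[Table 9]{CW4}. Define the power series
\[
X_a(q):=\frac{J_1J_{a,7}}{J_2^2},\qquad Y_b(q):=\frac{J_2J_{2b,14}}{J_1^2}.
\]

\begin{theorem}\label{thm-CW2}
For $h=1,2,3$ let $(a,b)=(1,3),(3,2),(2,1)$, respectively. Then
\begin{align*}
f_{\cD\cL_{13}T^{(h)}}(q)={}&\frac{q^{((7-2a)^2-7)/112}}{2\eta}\sum_{\sigma=\pm1}\sigma^hX_a(-\sigma q^{1/2})\sum_{n\in\Z}\sigma^nq^{n^2/10}\\
&+\frac{q^{(7-2b)^2/28}}\eta\,Y_b(q)\sum_{n\in\Z}q^{(2n+1)^2/40}.
\end{align*}
The Nahm sum for $h=4$ equals the one for $h=1$. All four are modular.
\end{theorem}
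\begin{proof}
For $h\le3$, the triple $\cD T^{(h)}$ is the lift of $\big(\sm{1&-1/2\\-1/2&3/4},(b_1,b_2),C^\star\big)$, with $(b_1,b_2)$ and $C^\star$ as in the table below. By \eqref{lift-partial} we may compute with this rank two triple. Let $(i,n)$ be its index and put $y=n+2i$. The corresponding label of $\cD T^{(h)}$ is
\[
\lambda_1=b_1+y/2,\qquad\lambda_2=b_2-y/4,\qquad\lambda_3=\lambda_1+\lambda_2.
\]
Define $G_\eps^\sigma$ as in Section \ref{sec-7}, and put $u=q^{b_1}$ and $s=q^{b_2}$. By \eqref{Euler} and \eqref{reverse},
\[
G_\eps^\sigma=(q^{3/8}s)^\eps(-\sigma up^{1-\eps})_\infty\sum_{N\ge0}\frac{q^{N(N+\eps)}(us^2)^N(-\sigma p^{1+\eps}/u)_N}{(q)_{2N+\eps}}.
\]
These single sums also occur in the treatment of the other lift of this example in \cite{CW4}. Using \eqref{S-59}, and \eqref{S-31} with $q$ replaced by $-\sigma p$, we obtain
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
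h&(b_1,b_2)&C^\star&G_0^\sigma&G_1^\sigma\\ \hline
1&(-\frac12,\frac14)&1/28&(1+\sigma)Y_3(q)&\sigma q^{1/8}X_1(-\sigma p)\\
2&(0,0)&-3/56&X_3(-\sigma p)&(1+\sigma)q^{3/8}Y_2(q)\\
3&(0,\frac12)&1/56&X_2(-\sigma p)&(1+\sigma)q^{7/8}Y_1(q)
\end{array}
\]
For the pair $(1,3)$ we have $\delta=3/4$ and $\lambda_1-\lambda_3=k/4$, where $k=y-4b_2$. The theta series in \eqref{eq-reduction} is therefore
\[
\sum_{x\in k/4+\Z}q^{2x^2/5}=\begin{cases}\frac12\sum_\sigma\sigma^{k/2}\sum_{n\in\Z}\sigma^nq^{n^2/10},&k\text{ even},\\[2pt] \frac12\sum_{n\in\Z}q^{(2n+1)^2/40},&k\text{ odd}.\end{cases}
\]
Combining this with the table gives the stated identity.

Interchanging the second and third indices turns $\cL_{13}T^{(4)}$ into $\cL_{12}T^{(1)}$. For that lift $\delta=3/4$ again, and $\lambda_1-\lambda_2\equiv-k/4\pmod1$. So the theta series are unchanged, and the sums for $h=4$ and $h=1$ agree.

Finally, \eqref{exponents} gives $X_a(\pm p)\in\cM_{((7-2a)^2-7)/112}$ and $Y_b(q)\in\cM_{(7-2b)^2/28}$. Modularity follows from \eqref{theta}.
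\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conj}]
The lift-duals of Examples 8, 9, 11 and 12 are modular by Theorem \ref{thm-main}. The fifth conjectured set is modular by Theorem \ref{thm-CW2}. The other four of the nine sets were treated in \cite{CW4}.
\end{proof}

\end{document}
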